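\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Mb}{\overline{\mathbf{M}}}
\newcommand{\cB}{\mathcal{B}}
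\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fF}{\mathfrak{F}}

\title{The KSBA compactification of the moduli space of Inoue surfaces with $K^2=7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inoue surfaces form a $4$-dimensional connected component of the moduli space of surfaces of general type with $p_g=0$ and $K^2=7$. We determine the normalization of the closure of this component in the moduli space of stable surfaces. It is the quotient by a group of order $64$ of an explicit toric fourfold blown up at $4$ points, $24$ curves and $2$ surfaces. We give a description of every stable degeneration as a $\ZZ_2^2$-cover, show that the boundary has exactly $24$ irreducible components, and compute the class of the CM line bundle. In particular, a normal stable degeneration of Inoue surfaces has at most two singular points, all of type $\frac14(1,1)$.
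\end{abstract}

\maketitle

\section{Introduction}

The moduli space of surfaces of general type has a projective compactification by the stable surfaces of Koll\'ar, Shepherd-Barron and Alexeev \cite{KSB88,Ale94,Kol23}, called the KSBA compactification. The general theory does not say what the closure of a given component looks like, or which surfaces appear on its boundary, and complete answers are available in few cases. For surfaces with $p_g=0$, these include surfaces isogenous to a product \cite{Liu12}, Campedelli surfaces with fundamental group $\ZZ_2^3$ and primary Burniat surfaces \cite{AP09}, and secondary and tertiary Burniat surfaces \cite{AH23}. A recent example with $p_g>0$ is given by Persson surfaces \cite{FNWZ26}. To our knowledge, no component with $p_g=0$ and $K^2=7$ has been treated. In this paper we solve the problem for the oldest such component.

The first surfaces of general type with $p_g=0$ and $K^2=7$ were constructed by Inoue \cite{Ino94}. Mendes Lopes and Pardini \cite{MLP01} realized them as $\ZZ_2^2$-covers of the four-nodal cubic surface, branched at the nodes, three lines and four conics. Bauer and Catanese \cite{BC12} proved that they form an irreducible connected component of the moduli space, of dimension $4$. We denote by $\Mb$ the normalization of the closure of this component in the moduli space of stable surfaces.

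The positions of the four conics are parametrized by a torus $\bT=\Gm^4$. Let $Z_0\supseteq\bT$ be the toric variety whose fan $\fF$ is cut out in $\RR^4$ by the fourteen hyperplanes
\begin{equation}\label{eq:fan}
\nu_i=0\quad(1\le i\le4),\qquad \nu_1\pm\nu_2=0,\qquad \nu_j\pm\nu_3\pm\nu_4=0\quad(j=1,2).
\end{equation}

\begin{theorem}[Theorem~\ref{thm:main}]
Let $p\colon Z\to Z_0$ be the blow up of the $4$ points in Definition~\ref{def:special}, followed by the blow up of the strict transforms of the $24$ curves and $2$ surfaces in the same definition. Then $\Mb\cong Z/G$, where $G$ is the group of order $64$ in Proposition~\ref{prop:group}.
\end{theorem}

The proof gives the stable surface associated to each point of $Z$. By the \emph{boundary} of $\Mb$ we mean the locus of singular surfaces.

\begin{theorem}[Theorem~\ref{thm:boundary} and Corollary~\ref{cor:normal}]
The boundary of $\Mb$ is the union of exactly $24$ prime divisors. Of these, $23$ parametrize only non-normal surfaces. A normal stable degeneration of Inoue surfaces has at most two singular points, all of type $\frac14(1,1)$.
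\end{theorem}

We also compute the natural polarization of $\Mb$. Let $\kappa$ be the CM class, whose degree on a stable family $\cS\to C$ over a curve is $K_{\cS/C}^3$. The exceptional divisors of $p$ fall into four types, and we denote their sums by $E_4,E_5,E_6,E_8$.

\begin{theorem}[Propositions~\ref{prop:morphism} and~\ref{prop:lambda}]
The pull-back of $4\kappa$ to $Z$ is numerically equivalent to
\[
p^*\lambda_0-56E_8-24E_4-8E_6-2E_5,
\]
where $\lambda_0$ is the ample toric divisor in \eqref{eq:lambda0}.
\end{theorem}

The work closest to ours is that of Alexeev and Pardini on Burniat surfaces \cite{AP09}. From there we take the reduction from covers to pairs, which relies on \cite{AP12}, and the plan of correcting a toric family by blow ups. In our case the base of the cover is not toric, but it is the quotient of the toric del Pezzo surface of degree $6$ by an involution. On this surface the conics become eight translates of subtori. Their equation has a hexagonal Newton polygon, and a degeneration subdivides this hexagon as in \cite{GKZ94,Ale02}. Since the toric boundary has coefficient $\frac12$ and not $1$, we keep only the part of the subdivision which lies in a smaller hexagon. This gives the stable limit unless too many of the eight curves come together. That happens along an arrangement of subtori of $\bT$, which we blow up in the manner of \cite{DCG18}. The extension of the moduli map to $Z$, and its finiteness, are then deduced from the ampleness of the CM line bundle \cite{PX17}. We do not study the scheme structure of the moduli space along the boundary, or other components which may meet it.

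Inoue surfaces and the associated pairs are introduced in \S\ref{sec:inoue}, and \S\ref{sec:prelim} collects what we need about stable pairs. The toric family is built in \S\ref{sec:toric}. In \S\ref{sec:modify} we modify it and check that it computes all stable limits. The theorems above are proved in \S\ref{sec:compact}. The ground field is $\CC$.

\section{Inoue surfaces}\label{sec:inoue}

\subsection{Covers of the four-nodal cubic}

Let $M=\ZZ^2$ and $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(-1,-1)$. The corresponding characters $u_1,u_2,u_3$ of the torus $T=\Spec\CC[M]$ satisfy $u_1u_2u_3=1$. The hexagon $H=\sum_i[0,e_i]$ has vertices $\pm e_i$, and its toric surface $Y$ is the del Pezzo surface of degree $6$. Denote by $\partial$ the toric boundary of $Y$ and by $\Phi_i$ the class of a fiber of $u_i\colon Y\to\PP^1$. Then $\partial\sim-K_Y\sim\Phi_1+\Phi_2+\Phi_3$.

The inversion of $T$ extends to an involution $\iota$ of $Y$ with four fixed points. The functions $x_i=u_i+u_i^{-1}$ identify $\Sigma=Y/\iota$ with the closure in $\PP^3$ of
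\begin{equation}\label{eq:cubic}
x_1^2+x_2^2+x_3^2-x_1x_2x_3=4.
\end{equation}
This cubic has four nodes. Its automorphism group is $S_4$, generated by the permutations and the even sign changes of the $x_i$. Let $\Delta_i$ be the line at infinity in the plane $x_i=0$. The plane $x_i=a$ cuts on $\Sigma$ the line $\Delta_i$ and a conic $F_i(a)$.

\begin{notation}\label{not:lines}
Let $(\alpha_1,\alpha_2,\beta,\gamma)$ be the coordinates of $\bT$, and set $a_j=\alpha_j+\alpha_j^{-1}$, $b=\beta+\beta^{-1}$, $c=\gamma+\gamma^{-1}$. A point $z\in\bT$ gives eight curves on $Y$,
\[
u_1=\alpha_1^{\pm1},\qquad u_1=\alpha_2^{\pm1},\qquad u_2=\beta^{\pm1},\qquad u_3=\gamma^{\pm1}.
\]
We call them the \emph{lines}, and we say that $u_i=\mu$ has \emph{direction} $i$. Define
\[
B_z=\tfrac12\,(\partial+\text{the sum of the eight lines}).
\]
Let $\bU\subseteq\bT$ be the open set where the lines are distinct and no three of them meet. It is the complement of the hypersurfaces
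\begin{equation}\label{eq:interior}
\alpha_1=\alpha_2^{\pm1},\qquad\alpha_j=\pm1,\qquad\beta=\pm1,\qquad\gamma=\pm1,\qquad\alpha_j\beta^{\pm1}\gamma^{\pm1}=1.
\end{equation}
\end{notation}

\begin{definition}[\cite{MLP01}, see also \cite{BC12}]\label{def:inoue}
Let $g_1,g_2,g_3$ be the nonzero elements of $\ZZ_2^2$. For $z\in\bU$, the \emph{Inoue surface} $S_z$ is the $\ZZ_2^2$-cover of $\Sigma$ with inertia element $g_i$ along $D_i$, where
\[
D_1=\Delta_1+F_2(b),\qquad D_2=\Delta_2+F_3(c),\qquad D_3=\Delta_3+F_1(a_1)+F_1(a_2),
\]
with inertia element $g_1$ at the two nodes with $x_2=2$, and $g_3$ at the two nodes with $x_2=-2$. These data determine the cover, because the minimal resolution of $\Sigma$ has torsion free Picard group \cite{Par91}. The surface $S_z$ is smooth.
\end{definition}

The divisors $K_{S_z}$ and $K_Y+B_z$ are both pull-backs of $K_\Sigma+\frac12(D_1+D_2+D_3)$. Moreover, $2(K_Y+B_z)$ is linearly equivalent to
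\[
L=-K_Y+2\Phi_1,
\]
which is the ample class of the polygon
\[
P=H+[-e_1,e_1]=\mathrm{conv}\{\pm(2,0),\ \pm(2,1),\ \pm(-1,1)\}.
\]
Hence $K_{S_z}$ is ample and $K_{S_z}^2=\frac12L^2=7$.

\subsection{Isomorphism classes}

\begin{proposition}\label{prop:group}
Let $G$ be the group of order $64$ which acts on $\bT$ and is generated by the inversions of the four coordinates, the exchange of $\alpha_1$ and $\alpha_2$, and the translation by $(-1,-1,1,-1)$. For $z,z'\in\bU$, we have $S_z\cong S_{z'}$ if and only if $z'\in Gz$.
\end{proposition}

\begin{proof}
The inversions and the exchange do not change the branch data. The translation changes them by the automorphism $(x_1,x_2,x_3)\mapsto(-x_1,x_2,-x_3)$ of $\Sigma$. This proves one implication.

By a theorem of Chen \cite{Che16}, the automorphism group of an Inoue surface is $\ZZ_2^2$ or $\ZZ_2\times\ZZ_4$, so it has a unique subgroup isomorphic to $\ZZ_2^2$. Therefore an isomorphism $S_z\cong S_{z'}$ descends to an automorphism of $\Sigma$ which matches the branch data, up to a permutation of the $g_i$. This permutation is trivial, since $D_3$ is the only $D_i$ with three components and $g_2$ is the only element not attached to a node. So the automorphism preserves each $\Delta_i$ and the pair of nodes with $x_2=2$. It is then the identity or $(x_1,x_2,x_3)\mapsto(-x_1,x_2,-x_3)$.
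\end{proof}

\section{Preliminaries: stable pairs and the CM line bundle}\label{sec:prelim}

\subsection{Stable families}

We refer to \cite{KM98,Kol23} for singularities of pairs. A projective pair $(X,B)$ is \emph{stable} if it is semi-log canonical and $K_X+B$ is ample. A flat projective family $(\cX,\cB)\to C$ over a smooth curve, with $\cX$ normal, is stable if $(\cX,\cB+X_0)$ is log canonical for every fiber $X_0$ and $K_{\cX/C}+\cB$ is relatively ample. Such a family is determined by its generic fiber.

\begin{theorem}[\cite{KSB88,Ale94,KP17,Kol23}, and \cite{PX17} for the ampleness]\label{thm:CM}
Stable surfaces of a given volume have a projective coarse moduli space. So do stable surface pairs of a given volume with coefficients in $\{\frac12,1\}$. Each of these spaces carries an ample $\QQ$-line bundle $\kappa$ whose degree on a stable family $(\cX,\cB)\to C$ over a smooth projective curve is $(K_{\cX/C}+\cB)^3$.
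\end{theorem}

Only the reduced structure of these spaces matters for us. We write $\mathbf{N}$ for the space of pairs which contains the pairs $(Y,B_z)$. We have two moduli maps, $\bU\to\Mb$ and $\bU\to\mathbf{N}$. The following argument is the standard passage from covers to pairs, as in \cite{AP09,AP12}.

\begin{lemma}\label{lem:cover}
Let $C\dashrightarrow\bU$ be a rational map from a smooth projective curve, and let $\cS\to C$ and $(\overline{\cX},\overline{\cB})\to C$ be stable families with general fibers $S_z$ and $(Y,B_z)$. After a finite base change, $\ZZ_2^2$ acts on $\cS$, the involution $\iota$ acts on $\overline{\cX}$, and $\cS/\ZZ_2^2\cong\overline{\cX}/\iota$. The divisors $K_{\cS/C}$ and $K_{\overline{\cX}/C}+\overline{\cB}$ are pull-backs of the same log canonical divisor on this quotient. In particular,
\[
K_{\cS/C}^3=2\,(K_{\overline{\cX}/C}+\overline{\cB})^3.
\]
\end{lemma}

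\begin{proof}
After a base change the actions are defined on the generic fibers. They extend by the uniqueness of stable models. The fibers are reduced, so the quotient maps are not ramified along any of their components. Give each quotient the boundary which makes the quotient map crepant. By \cite[Proposition~5.20]{KM98} we obtain two stable families. Both have generic fiber $(\Sigma,\frac12\sum D_i)$, so they are isomorphic. The formula follows because the two covers have degrees $4$ and $2$.
\end{proof}

\begin{observation}\label{obs:lc}
Consider a smooth surface with a boundary supported on smooth, pairwise transversal curves. The pair is log canonical if and only if each curve has coefficient at most $1$ and the coefficients of the curves through each point add up to at most $2$. We will apply this to the components of a central fiber, where the double curves have coefficient $1$. By inversion of adjunction \cite{Kaw07}, if the condition holds at a point on every component through it, then the total space, together with its boundary and the central fiber, is log canonical near that point.
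\end{observation}

\subsection{A numerical criterion for extending maps}

\begin{lemma}\label{lem:extend}
Let $Z$ be a normal projective variety of dimension $n\geq2$, let $U\subseteq Z$ be a dense open subset, and let $g\colon U\to N$ be a morphism to a projective scheme. Let $\lambda$ be a $\QQ$-line bundle on $Z$ and $\kappa$ an ample $\QQ$-line bundle on $N$. Assume that $\lambda$ and $\kappa$ have the same degree on every smooth projective curve $C\to Z$ whose image meets $U$. Then $g$ extends to $Z$, and $g^*\kappa\equiv\lambda$.
\end{lemma}

\begin{proof}
Let $\widetilde Z$ be a projective resolution of the graph of $g$, and let $D$ be the difference of the pull-backs of $\lambda$ and $\kappa$. By assumption, $D\cdot A_1\cdots A_{n-1}=0$ for all very ample divisors $A_i$, hence for all divisors $A_i$. In particular $D\cdot A^{n-1}=D^2\cdot A^{n-2}=0$ for $A$ ample, and $D\equiv0$ by the Hodge index theorem. So every curve contracted by $\widetilde Z\to Z$ is contracted by $\widetilde Z\to N$. As $Z$ is normal, the second morphism factors through the first.
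\end{proof}

\section{The toric family}\label{sec:toric}

\subsection{Height functions}

On $T$, the eight lines are defined by
\[
f=(x_1-a_1)(x_1-a_2)(x_2-b)(x_3-c).
\]
Put $(d_1,d_2,d_3,d_4)=(e_1,e_1,e_2,e_3)$. The Newton polygon of $f$ is $\Pi=\sum_j[-d_j,d_j]=P+H$. For $\nu\in\RR^4$ and $m\in\Pi$, define
\begin{equation}\label{eq:phi}
\varphi_\nu(m)=\max\Big\{\sum_{j=1}^4|\nu_j|\,(1-|k_j|)\ \Big|\ k\in[-1,1]^4,\ \sum_{j=1}^4k_jd_j=m\Big\}.
\end{equation}
This function is even and concave in $m$, and convex in $\nu$. For every linear form $n$ on $M_\RR$,
\begin{equation}\label{eq:legendre}
\max_{m\in\Pi}\big(\varphi_\nu(m)-n(m)\big)=\sum_{j=1}^4\max\big(|\nu_j|,|n(d_j)|\big).
\end{equation}
The straight lines through lattice points which are parallel to some $e_i$ cut $M_\RR$ into \emph{unit triangles}. The polygon $P$ is a union of $14$ of them.

\begin{lemma}\label{lem:phi}
\begin{enumerate}
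\item The function $\varphi_\nu$ is affine on each unit triangle in $\Pi$.
\item For $m\in P\cap M$, the function $\nu\mapsto\varphi_\nu(m)$ is linear with integer coefficients on each cone of $\fF$.
\item Any combination of all the functions in (2) with positive coefficients is strictly convex with respect to $\fF$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph of $\varphi_\nu$ is the upper boundary of the Minkowski sum of the four triangles with vertices $(\pm d_j,0)$ and $(0,|\nu_j|)$. So each domain of linearity is a sum of lattice points and lattice segments parallel to the $e_i$. This proves (1).

Once the signs of the $k_j$ are fixed, \eqref{eq:phi} is a linear program with a totally unimodular matrix. Hence for $m\in M$ the maximum is attained at some $k\in\{-1,0,1\}^4$. Set
\[
s=\max(|\nu_1|,|\nu_2|),\qquad s'=\min(|\nu_1|,|\nu_2|),\qquad q=|\nu_3|,\qquad r=|\nu_4|.
\]
The constraints read $k_1+k_2=m_1+k_4$ and $k_3=m_2+k_4$. Going through the values of $k_4$, we find $\varphi_\nu(0,0)=s+s'+q+r$ and
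\begin{equation}\label{eq:table}
\begin{aligned}
\varphi_\nu(1,0)&=s+\max(s',\,q+r),&\qquad\varphi_\nu(2,0)&=\max(s,\,q+r),\\
\varphi_\nu(0,1)&=s+\max(q,\,s'+r),&\varphi_\nu(-1,1)&=\max(q,\,s+r),\\
\varphi_\nu(1,1)&=s+\max(r,\,s'+q),&\varphi_\nu(2,1)&=\max(r,\,s+q).
\end{aligned}
\end{equation}
Up to sign these are all the lattice points of $P$, so (2) follows.

As all these functions are convex in $\nu$, for (3) it is enough to find one which bends along each wall of $\fF$. Along $\nu_i=0$ we take $m=(0,0)$. Along $s=s'$ we take $m=(1,0)$ if $s<q+r$, and $m=(2,0)$ if $s>q+r$. The remaining walls are the break loci of the six maxima in \eqref{eq:table}.
\end{proof}

\subsection{The family over $Z_0$}

We apply Mumford's construction \cite{Mum72,Ale02} to the restriction of $\varphi_\nu$ to $P$. For $d\ge1$ and $m\in dP\cap M$, consider the divisor
\[
D_{d,m}=\sum_\rho d\,\varphi_\rho(m/d)\,D_\rho
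\]
on $Z_0$, where $\rho$ runs over the primitive generators of the rays of $\fF$ and $D_\rho$ is the corresponding toric divisor. If we write $m$ as a sum of $d$ vertices $m_i$ of a unit triangle containing $m/d$, then $D_{d,m}=\sum_iD_{1,m_i}$. So $D_{d,m}$ is Cartier by Lemma~\ref{lem:phi}. By concavity,
\[
\mathcal{R}=\cO_{Z_0}\oplus\bigoplus_{d\ge1}\ \bigoplus_{m\in dP\cap M}\cO_{Z_0}(D_{d,m})\,u^m
\]
is a graded algebra. It is locally free and generated in degree $1$.

\begin{definition}
Let $\cY_0=\Proj\mathcal{R}\to Z_0$ and $\cL_0=\cO(1)$. Over $\bT$ this is the constant family $(Y,L)$. Let $\nu$ lie in the relative interior of a cone of $\fF$. Over a point of the corresponding orbit, the fiber is the reduced union of the toric surfaces of the maximal domains of linearity of $\varphi_\nu|_P$. We call these domains \emph{cells}.
\end{definition}

Let $\lambda_0=\langle\cL_0,\cL_0,\cL_0\rangle$ be the Deligne pairing. Its degree on a curve $C\to Z_0$ is the cube of $\cL_0$ on $\cY_0\times_{Z_0}C$. It is $3!$ times the coefficient of $d^3$ in $\det\mathcal{R}_d=\cO(\sum_mD_{d,m})$, see \cite{KnM76}. As in \cite{GKZ94}, this gives
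\begin{equation}\label{eq:lambda0}
\lambda_0=\sum_\rho\Big(6\int_P\varphi_\rho\Big)D_\rho=\sum_{m\in P\cap M}v(m)\,D_{1,m},
\end{equation}
where $v(m)$ is the number of unit triangles in $P$ with vertex $m$. By Lemma~\ref{lem:phi}(3), $\lambda_0$ is ample.

\subsection{One-parameter subfamilies}\label{sec:arcs}

Let $C\to Z_0$ be a smooth curve whose image meets $\bU$, and let $\cX=\cY_0\times_{Z_0}C$. Denote by $\partial$ and $\cB$ the closures in $\cX$ of the toric boundary and of the divisor $B_z$ of the generic fiber. Fix a point $0\in C$ with local parameter $t$, and let $\nu\in\ZZ^4$ be the vector of the orders of $\alpha_1,\alpha_2,\beta,\gamma$ at $0$. Near the fiber $X_0$, the threefold $\cX$ is the toric degeneration with generating sections $t^{-\varphi_\nu(m)}u^m$, $m\in P\cap M$. So $(\cX,\partial+X_0)$ is log canonical, and $d\log u_1\wedge d\log u_2$ trivializes $K_{\cX/C}+\partial$.

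Let $w$ be a divisorial valuation with center in $X_0$. We rescale $w$, together with its log discrepancies, so that $w(t)=1$. For a line $\ell$ with equation $u_i=\mu$, put
\[
\delta_\ell(w)=\max\big(0,\ w(u_i/\mu-1)\big).
\]

\begin{definition}
The \emph{cluster} of $w$ is the set of lines $\ell$ with $\delta_\ell(w)>0$. A set of lines is \emph{heavy} if it has at least five elements, or at least three elements of the same direction.
\end{definition}

\begin{proposition}\label{prop:toric}
We have $2(K_{\cX/C}+\cB)\sim\cL_0$. If the cluster of $w$ is not heavy, then $w$ has non-negative log discrepancy with respect to $(\cX,\cB+X_0)$.
\end{proposition}

\begin{proof}
Let $\theta$ be the rational section of $\cL_0$ given by the monomial $u^0$ in degree $1$. Define the linear form $n$ by $n(m)=w(u^m)$. Then
\[
w(\theta)=\max_{P}(\varphi_\nu-n).
\]
From the factorization $u+u^{-1}-\mu-\mu^{-1}=u^{-1}(u-\mu)(u-\mu^{-1})$ and from \eqref{eq:legendre}, we get
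\[
w(f)=\sum_\ell\delta_\ell(w)-\max_{\Pi}(\varphi_\nu-n).
\]
Since $P\subseteq\Pi$, it follows that
\begin{equation}\label{eq:bound}
w(f\theta)\le\sum_\ell\delta_\ell(w).
\end{equation}

Suppose that $w$ is the order along a component of $X_0$. Then all $\delta_\ell(w)$ vanish. Also, the concave function $\varphi_\nu-n$ is constant on a cell, so its maxima over $P$ and over $\Pi$ agree. Hence $w(f\theta)=0$. Along each component of $\partial$, the section $f\theta$ has a simple pole, because $\Pi=P+H$. Therefore $\Div(f\theta)=2(\cB-\partial)$, which proves the first statement.

Let $A(w)\geq0$ be the log discrepancy of $w$ with respect to $(\cX,\partial+X_0)$. The log discrepancy with respect to $(\cX,\cB+X_0)$ is $A(w)-\frac12w(f\theta)$. By \eqref{eq:bound}, it is enough to show that $\sum_\ell\delta_\ell(w)\le2A(w)$.

Let $\ell$ and $\ell'$ be lines of the cluster, with equations $u_i=\mu$ and $u_j=\mu'$, where $i\ne j$. The form
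\[
d\log t\wedge d\log(u_i-\mu)\wedge d\log(u_j-\mu')=\pm\frac{u_i}{u_i-\mu}\cdot\frac{u_j}{u_j-\mu'}\ d\log t\wedge d\log u_1\wedge d\log u_2
\]
has at most a simple pole along any divisor on any model. This means that $\delta_\ell(w)+\delta_{\ell'}(w)\le A(w)$. Using $u_j$ in place of $u_j-\mu'$, we also get $\delta_\ell(w)\le A(w)$. A cluster which is not heavy can be split into two sets, each of which is empty, a single line, or two lines of different directions. Adding the two inequalities finishes the proof.
\end{proof}

\subsection{Heavy clusters}

The next lemma will be used for multiplicative and for additive groups.

\begin{lemma}\label{lem:heavy}
Let $\alpha_1,\alpha_2,\beta,\gamma,u_1,u_2,u_3$ be elements of an abelian group, with $u_1u_2u_3=1$. Suppose that those equations in Notation~\ref{not:lines} which hold form a heavy set. Then, up to exchanging $(u_2,\beta)$ with $(u_3,\gamma)$, one of the following holds:
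\begin{itemize}
\item[(4)] $u_1=\alpha_1=\alpha_2$ and $u_1^2=1$;
\item[(5)] $u_1=\alpha_1^{\pm1}=\alpha_2^{\pm1}$, $u_2=\beta$, $u_3=\gamma^{\pm1}$ for some choice of signs, and $u_2^2=1$;
\item[(6)] $u_1=\alpha_j$ for some $j$, $u_2=\beta$, $u_3=\gamma$, and $u_i^2=1$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n_i$ be the number of equations of direction $i$ which hold. If $n_1\ge3$, then $u_1=\alpha_j=\alpha_j^{-1}$ for some $j$, and we are in case (4). Otherwise $1\le n_i\le2$ for all $i$, and at least two of the $n_i$ equal $2$. If $n_2=n_3=2$, then $u_2^2=u_3^2=1$, hence $u_1^2=1$, and we are in case (6). The remaining possibility is $(n_1,n_2,n_3)=(2,2,1)$, up to the exchange. Then $u_2^2=1$ and $u_3^2\ne1$, so $u_1^2\neq1$. Thus the two equations of direction $1$ involve different $\alpha_j$, which is case (5).
\end{proof}

\begin{definition}\label{def:special}
Let $\epsilon=\pm1$, and let $(\epsilon_1,\epsilon_2,\epsilon_3)$ be signs with product $1$. The \emph{special loci} of $Z_0$ are the closures of the following subvarieties of $\bT$. The type is the number of lines which come together.
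\begin{itemize}
\item Type $4$: the $2$ surfaces $\alpha_1=\alpha_2=\epsilon$.
\item Type $5$: the $8$ curves $\alpha_2=\alpha_1^{\pm1}$, $\beta=\epsilon$, $\gamma=\epsilon\alpha_1^{\pm1}$, and the $8$ curves obtained from these by exchanging $\beta$ and $\gamma$.
\item Type $6$: the $8$ curves $\alpha_j=\epsilon_1$, $\beta=\epsilon_2$, $\gamma=\epsilon_3$, where $j=1$ or $2$.
\item Type $8$: the $4$ points $(\epsilon_1,\epsilon_1,\epsilon_2,\epsilon_3)$.
\end{itemize}
\end{definition}

Let $W$ be a special locus of positive dimension and of codimension $k$. It is the closure of a translate of a subtorus. The cocharacter space of this subtorus is the plane $\nu_1=\nu_2=0$, or is spanned by one of the ten vectors
\begin{equation}\label{eq:ten}
(1,\pm1,0,\pm1),\qquad(1,\pm1,\pm1,0),\qquad(1,0,0,0),\qquad(0,1,0,0).
\end{equation}
Each of these subspaces is an intersection of hyperplanes in \eqref{eq:fan}, so it is the support of a subfan of $\fF$. The subfan is smooth: for the plane, its rays are spanned by $(\pm1,0)$, $(0,\pm1)$, $(\pm1,\pm1)$. It defines an open neighborhood $U_W\cong W\times\Gm^k$ of $W$ in $Z_0$. In particular, $W$ is smooth and has trivial normal bundle.

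Any two of the eleven subspaces meet only at the origin, and distinct translates of the same subtorus have disjoint closures. So distinct special loci can meet only in $\bT$, where their equations show that they meet only at the special points. Each special point lies on one surface, eight curves of type $5$ and two curves of type $6$, whose tangent spaces are the eleven subspaces.

\begin{definition}
Let $Z_1\to Z_0$ be the blow up of the four special points. The strict transforms of the other special loci are smooth and pairwise disjoint. Let $Z\to Z_1$ be their blow up, and let $p\colon Z\to Z_0$ be the composition. We denote by $E_k\subseteq Z$ the sum of the exceptional divisors which dominate loci of type $k$.
\end{definition}

The group $G$ preserves $\fF$ and permutes the special loci, so it acts on $Z$.

\begin{observation}\label{obs:heavy}
In the setting of \S\ref{sec:arcs}, assume that the cluster of $w$ is heavy. Apply Lemma~\ref{lem:heavy} to the group $\CC(\cX)^*/\{g\mid w(g-1)>0\}$, whose $2$-torsion is $\{\pm1\}$. In case $(k)$ we find that the monomial equations of a special locus $W$ of type $k$ hold on $C$ modulo $t$. So the image of $0\in C$ lies on $W$.
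\end{observation}

\section{The modified family and its stability}\label{sec:modify}

The pairs $(Y,B_z)$ and the family $\cY_0$ are symmetric under the exchange of $(u_2,\beta)$ with $(u_3,\gamma)$, and under translation by the $2$-torsion of $T$. So in this section we take all signs $\epsilon,\epsilon_i$ equal to $1$, and for type $5$ we only discuss the curves with $\beta=1$.

\subsection{Construction}\label{sec:construction}

We begin by describing $\cY_0$ over the neighborhoods $U_W$, using \eqref{eq:table}.

\begin{itemize}
\item Type $6$. On the subfan, $\varphi_\nu|_P$ is constant. So the family is $Y\times U_W$. Let $\sigma$ be the section $u_1=u_2=1$.
\item Type $5$. On the subfan, $\varphi_\nu(m)=|\nu_1|(3-|m_1|)$ for $m\in P$. So over the toric boundary there are two cells, both pentagons. The sections $\sigma_\pm$ given by $(u_1,u_2)=(\alpha_1^{\pm1},1)$ extend over $U_W$, and they pass through the open orbits of the two components.
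\item Type $4$. On the subfan, $\varphi_\nu(m)=q+r-\min(q,r)|m_2|$ for $m\in P$. This does not depend on $m_1$. So the open subset of the family where $u_1$ is a unit is $\Gm\times\cC$, where $\cC\to U_W$ is the toric degeneration of the $u_2$-line given by the same function on $[-1,1]$. Each fiber of $\cC$ is $\PP^1$ or a chain of two copies of $\PP^1$.
\end{itemize}

\emph{Step 1.} Pull back $\cY_0$ to $Z_1$, and let $\tau$ be a local equation of the exceptional divisor over the special point $(1,1,1,1)$. Near this divisor the family is constant. Blow up the locus $u_1=u_2=1$, $\tau=0$, and then the strict transform of the locus $u_1=1$, $\tau=0$. The resulting family is pulled back via $\tau$ from the same double blow up of $Y\times\Aff^1$. Over $\tau=0$ the fiber has three components:
\begin{itemize}
\item $V$, the blow up of $Y$ at $u_1=u_2=1$, with exceptional curve $e$;
\item $F\cong\mathbb{F}_1$, the first exceptional plane blown up at one point, with line class $h$ and exceptional curve $e'$;
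\item $R\cong\PP^1\times\PP^1$, the second exceptional surface.
\end{itemize}
Put $\xi_i=(u_i-1)/\tau$. The complement of the double curves in $F$ is the affine plane $\xi_1+\xi_2+\xi_3=0$. Over the point $[c_1:c_2:c_3:c_4]$ of the exceptional $\PP^3$, the eight lines cut on this plane the arrangement
\begin{equation}\label{eq:affine}
\xi_1=\pm c_1,\qquad\xi_1=\pm c_2,\qquad\xi_2=\pm c_3,\qquad\xi_3=\pm c_4.
\end{equation}

The sections $\sigma$ and $\sigma_\pm$ lift to this family, and pass through the points $(\xi_1,\xi_2)=(0,0)$ and $(\pm c_1,0)$. The double blow up is the blow up of the ideal $(u_1-1,u_2-1,\tau)\cdot(u_1-1,\tau)$. Hence, near $\xi_1=0$, the family is the product of the $\xi_1$-line with the blow up of the $u_2$-line at $u_2=1$, $\tau=0$. We use the latter family of curves to extend $\cC$. Then, along the whole strict transform of a locus of type $4$, the closure of the divisor $u_1=1$ is a copy of $\cC$, and it has a neighborhood which is a product.

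\emph{Step 2.} Pull back the family to $Z$. Blow up the restriction of $\sigma$ to $E_6$, the restrictions of $\sigma_+$ and $\sigma_-$ to $E_5$, which are disjoint, and the restriction of the divisor $\cC$ to $E_4$. We call the result $\cY\to Z$.

Locally, each blow up in Step 2 is obtained by base change from the blow up of the origin in $\Aff^j\times\Aff^1$, viewed as a family over $\Aff^1$. Here $j=2$ if we blow up a point of the fiber, and $j=1$ if we blow up a curve. So $\cY\to Z$ is flat and projective, with reduced fibers.

\begin{definition}\label{def:L}
The line bundle $\cL$ on $\cY$ is obtained from $\cL_0$ as follows. At each blow up, we pull back and subtract a multiple of the exceptional Cartier divisor $\cE$. The multiple is $(k-4)\cE$ when we blow up a point of the fiber over a locus of type $k=5,6,8$, and it is $2\cE$ when we blow up a curve.
\end{definition}

\subsection{Stability}

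\begin{theorem}\label{thm:stability}
Let $C\to Z$ be a smooth curve whose image meets $\bU$. Let $\cX=\cY\times_ZC$, and let $\cB$ be the closure of the divisor $B_z$ of the generic fiber. Then:
\begin{enumerate}
\item $\cX$ is normal and $2(K_{\cX/C}+\cB)\sim\cL$;
\item $(\cX,\cB+X_0)$ is log canonical for every fiber $X_0$;
\item $\cL$ is nef on every fiber of $\cY\to Z$. Away from the divisors $E_k$ the polarized fibers are those of $(\cY_0,\cL_0)$, and over the divisors $E_k$ they are as in Table~\ref{tab:fibers}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
position of $z$&components on which $\cL$ is big&values of $\cL^2$\\
\hline
$E_6\setminus E_8$&$(\Bl_1Y,\,L-2e)$, $(\PP^2,\cO(2))$&$10,\,4$\\
$E_5\setminus E_8$, one cell&$(\Bl_2Y,\,L-e_+-e_-)$, two $(\PP^2,\cO(1))$&$12,\,1,\,1$\\
$E_5\setminus E_8$, two cells&two $(\Bl_1Y',\,L'-e)$, two $(\PP^2,\cO(1))$&$6,\,6,\,1,\,1$\\
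$E_4\setminus E_8$, one cell&$(Y,-K_Y)$, $(\PP^1\times\PP^1,\cO(2,2))$&$6,\,8$\\
$E_4\setminus E_8$, two cells&two $(\mathbb{F}_1,\,2h-e')$, two $(\PP^1\times\PP^1,\cO(2,1))$&$3,\,3,\,4,\,4$\\
$E_8$ only&$V$, $(F,\,4h-2e')$&$2,\,12$\\
$E_8\cap E_6$&$V$, $(\Bl_1F,\,4h-2e'-2e_0)$, $(\PP^2,\cO(2))$&$2,\,8,\,4$\\
$E_8\cap E_5$&$V$, $(\Bl_2F,\,4h-2e'-e_+-e_-)$, two $(\PP^2,\cO(1))$&$2,\,10,\,1,\,1$\\
$E_8\cap E_4$&$V$, $(F,\,2h)$, $(\PP^1\times\PP^1,\cO(2,2))$&$2,\,4,\,8$
\end{tabular}
\medskip
\caption{The fibers of $(\cY,\cL)$ over the exceptional divisors. Here $(Y',L')$ is the polarized toric surface of the pentagon $P\cap\{m_1\ge0\}$, the curves $e,e_0,e_\pm$ are exceptional, and $\cL|_V=-K_Y-2e$. Over $E_8$ there are one or two more components $\PP^1\times\PP^1$, on which $\cL$ is $\cO(2,0)$ or trivial.}
\label{tab:fibers}
\end{table}

\begin{proof}
(1) The family $\cX\to C$ is flat, with normal generic fiber and reduced special fibers, so $\cX$ is normal. Before the blow ups, the linear equivalence holds by Proposition~\ref{prop:toric}. When we blow up a point of the fiber, the relative canonical divisor gains $2\cE$, and each of the $k$ lines through the point loses $\cE$. When we blow up a curve, the relative canonical divisor gains $\cE$, and each of the four lines of direction $1$ loses $\cE$. These are the changes made in Definition~\ref{def:L}.

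\smallskip
(2) Let $z\in Z$ be the image of $0\in C$. We first locate the non-log canonical locus after Step 1.

Assume that $z\notin E_8$. By Proposition~\ref{prop:toric}, a valuation $w$ with negative log discrepancy has a heavy cluster. By Observation~\ref{obs:heavy}, the point $p(z)$ then lies on a special locus of the corresponding type, and this locus is unique. The conditions on $u_1,u_2,u_3$ in Lemma~\ref{lem:heavy} say that the center of $w$ lies on $\sigma$, on $\sigma_\pm$, or on the divisor $\cC$, according to the type.

Assume that $z\in E_8$. We use Observation~\ref{obs:lc}. On $V$, the boundary consists of $\frac12\partial$, the curve $e$, and the strict transforms of the three curves $u_i=1$, the last four with coefficient $1$. It has simple normal crossings. On $R$ the boundary is a union of rulings. These are two double curves, two curves from $\partial$, and the four curves $\xi_1=\pm c_1,\pm c_2$. On $F$ it consists of the two double curves and the arrangement \eqref{eq:affine}. So on $R$, and along the double curves of $F$, the condition fails only along $\xi_1=0$, and only when $c_1=c_2=0$. On the affine plane in $F$ we apply Lemma~\ref{lem:heavy} to the group $(\CC,+)$. The condition fails only if $c_1=c_2=0$ or $[c_1:\cdots:c_4]$ is one of the points \eqref{eq:ten}, and then only along $\xi_1=0$, at $\sigma_\pm$, or at $\sigma$.

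In all cases, the non-log canonical locus is contained in the center of Step 2. It remains to check the condition in Observation~\ref{obs:lc} along the exceptional locus of Step 2.

Let $z\in E_5\cup E_6$. At most two of the lines through a blown up point have the same direction. So the condition holds along the new double curve, on both sides. On the complement of this curve in the exceptional plane, there are affine coordinates with $\eta_1+\eta_2+\eta_3=0$ in which the lines are
\[
\eta_1=0,\quad\eta_1=y_1,\quad\eta_2=\pm y_2,\quad\eta_3=y_3\qquad\text{(type $5$)},\qquad\qquad\eta_i=\pm y_i\qquad\text{(type $6$)}.
\]
Up to signs, $[y_1:y_2:y_3]$ is the normal direction to the special curve which is determined by $z$. As the $y_i$ are not all zero, no five of these lines pass through a point. So the condition holds.

Let $z\in E_4$. The new part of the fiber is $\PP^1\times\cC_z$. Its boundary is the sum of the pull-backs of boundaries on the two factors. On $\PP^1$ we have the point $\infty$ with coefficient $1$, and four points $\pm y_1,\pm y_2$ with coefficient $\frac12$, where $(y_1,y_2)\ne(0,0)$. At most two of these coincide. On $\cC_z$ we have the limits of the six points
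\[
u_2=0,\qquad u_2=\infty,\qquad u_2=\beta^{\pm1},\qquad u_2=\gamma^{\pm1},
\]
with coefficient $\frac12$. We claim that they avoid the node and that at most two of them coincide. If $z\in E_8$, then $0,\infty$ lie on one component and $\pm c_3,\pm c_4$ on the other, with $(c_3,c_4)\ne(0,0)$. Let $z\notin E_8$, and let $q,r$ be the absolute values of the orders of $\beta,\gamma$ at $0\in C$.
\begin{itemize}
\item If $q=r=0$, then three of the points coincide only when $p(z)$ is a special point, which is excluded.
\item If exactly one of $q,r$ is zero, then two points go to $0$, two go to $\infty$, and two stay in $\Gm$.
\item If $q,r>0$, then the two components of $\cC_z$ have coordinates $u_2t^{\pm\min(q,r)}$. Each receives three of the points, away from the node. At least one of the three lies in $\Gm$, and at least one does not.
\end{itemize}
This proves the claim, so the condition holds on $\PP^1\times\cC_z$. On the old components, the new double curve $\cC_z$ is crossed transversally by the same six curves, so the condition holds there as well.

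\smallskip
(3) The restrictions of $\cL$ are read off from Definition~\ref{def:L}. For example, Step 1 gives $L-4e-2(\Phi_1-e)=-K_Y-2e$ on $V$, the class $4h-2e'$ on $F$, and $\cO(2,0)$ on $R$. Over $E_4$, we subtract twice the class of $\cC_z$ on the old components, and we get $\cO(2)\boxtimes\cL'$ on $\PP^1\times\cC_z$, where $\cL'$ is the restriction to $\cC_z$ of the previous line bundle. Over $E_8\cap E_4$ this makes $\cL$ trivial on $R$.

The class $-K_Y-2e=e+\sum_i(\Phi_i-e)$ has degree $2$ on $e$ and degree $0$ on each curve $\Phi_i-e$. So it is nef, and then so is $L-2e=(-K_Y-2e)+2\Phi_1$. The class
\[
L-e_+-e_-=-K_Y+(\Phi_1-e_+)+(\Phi_1-e_-)
\]
has degree $1$ on the two curves $\Phi_1-e_\pm$, so it is nef. The class $L'-e$ is nef because $L'$ is very ample. The classes on $F$, on its blow ups and on $\mathbb{F}_1$ are non-negative combinations of the nef classes $h$, $h-e'$, $h-e_0$ and $h-e_\pm$. The remaining cases are clear.
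\end{proof}

\begin{corollary}\label{cor:limit}
In the setting of Theorem~\ref{thm:stability}, $\cL$ is semiample over $C$. It defines a crepant birational morphism $(\cX,\cB)\to(\overline{\cX},\overline{\cB})$ to a stable family. If $0\in C$ maps to $z$, then the fiber of $\overline{\cX}$ over $0$ is
\[
\overline{Y}_z=\Proj\bigoplus_{d\geq0}H^0(\cY_z,\cL^d).
\]
Its components correspond to the components of $\cY_z$ on which $\cL^2>0$.
\end{corollary}

\begin{proof}
The generic fiber is klt, so $(\cX,\cB)$ is klt by part (2). The divisor $K_{\cX/C}+\cB$ is nef and big over $C$, so it is semiample over $C$ by the basepoint-free theorem \cite[Theorem~3.24]{KM98}. The associated morphism is crepant, hence its image is a stable family. It contracts exactly the components with $\cL^2=0$. By Kawamata--Viehweg vanishing, the higher direct images of $\cL^d$ vanish for $d\ge1$, so the section ring commutes with restriction to fibers.
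\end{proof}

\section{The compactification and its boundary}\label{sec:compact}

\subsection{The morphism $Z\to\Mb$}

Let $\lambda=\langle\cL,\cL,\cL\rangle$ be the Deligne pairing on $Z$.

\begin{proposition}\label{prop:morphism}
The moduli maps extend to morphisms $Z\to\Mb$ and $Z\to\mathbf{N}$. The pull-backs of $\kappa$ are numerically equivalent to $\frac14\lambda$ and $\frac18\lambda$, respectively. The stable surface associated to $z\in Z$ is a $\ZZ_2^2$-cover of $\overline{Y}_z/\iota$.
\end{proposition}

\begin{proof}
Let $C\to Z$ be a smooth projective curve whose image meets $\bU$. By Theorem~\ref{thm:stability} and Corollary~\ref{cor:limit}, we have $\deg\lambda|_C=8(K_{\overline{\cX}/C}+\overline{\cB})^3$. After a finite base change, this equals $4K_{\cS/C}^3$ by Lemma~\ref{lem:cover}. Now Lemma~\ref{lem:extend} gives the first two statements. The last one follows from Lemma~\ref{lem:cover}, applied to a curve through $z$.
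\end{proof}

\begin{proposition}\label{prop:lambda}
We have $\lambda=p^*\lambda_0-56E_8-24E_4-8E_6-2E_5$.
\end{proposition}

\begin{proof}
The polarized families $(\cY,\cL)$ and $(\cY_0,\cL_0)$ agree away from the divisors $E_k$. So $\lambda-p^*\lambda_0$ is supported on these divisors. The coefficient of a component is the change in the cube of the line bundle over a curve crossing it transversally at a general point. Near that point, we are blowing up the product of $Y$ with the curve.

Blowing up a point and subtracting $j\cE$ changes the cube by $-j^3$. This gives $-2$ for $E_5$, where there are two points, and $-8$ for $E_6$. Now blow up a smooth curve with normal bundle $N$, on which the line bundle has degree $d$, and subtract $2\cE$. The cube changes by $-12d+8\deg N$. For $E_4$ we have $d=L\cdot\Phi_1=2$ and $\deg N=0$, which gives $-24$. For $E_8$, the point contributes $-64$. After this blow up the curve has $d=-2$ and $\deg N=-2$, so it contributes $8$.
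\end{proof}

\begin{theorem}\label{thm:main}
The morphism $Z\to\Mb$ is finite, and it induces an isomorphism $Z/G\cong\Mb$.
\end{theorem}

\begin{proof}
Suppose that an irreducible curve $\Gamma\subseteq Z$ is contracted. By Proposition~\ref{prop:morphism}, $\lambda\cdot\Gamma=0$, and so $\Gamma$ is also contracted by $Z\to\mathbf{N}$. In particular, the number of components of $\overline{Y}_z$ is constant on $\Gamma$.

Let $n(z)$ be the number of cells at $p(z)$, and let $\chi_k$ be the characteristic function of $E_k$. By Corollary~\ref{cor:limit} and Table~\ref{tab:fibers}, the number of components of $\overline{Y}_z$ is
\[
n(z)\big(1+\chi_4(z)\big)+2\chi_5(z)+\chi_6(z)+\chi_8(z).
\]
The functions $\chi_k$ are upper semicontinuous. So is $n$: on a cone of $\fF$ the concave function $\varphi_\nu|_P$ is additive in $\nu$, so the subdivision for the cone refines the subdivisions for its faces. It follows that each $\chi_k$ is constant on $\Gamma$. In other words, for each $k$ the curve $\Gamma$ is contained in $E_k$ or disjoint from it. There are three cases.

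\emph{Case 1: $\Gamma$ is disjoint from all $E_k$.} Then $\lambda\cdot\Gamma=\lambda_0\cdot p_*\Gamma>0$, because $\lambda_0$ is ample.

\emph{Case 2: $\Gamma$ is disjoint from $E_8$, and lies in the exceptional divisor $E$ over a special locus $W$ of positive dimension.} The normal bundle of $W$ is trivial. So $E\setminus E_8$ is an open subset of the product of $W$ with a projective space, and $-E$ restricts to the hyperplane class of the second factor. By Proposition~\ref{prop:lambda}, on this open subset $\lambda$ is the restriction of an ample class on the product. Hence $\lambda\cdot\Gamma>0$.

\emph{Case 3: $\Gamma$ lies in a component of $E_8$.} This component is the blow up of $\PP^3$ along the line $c_1=c_2=0$ and at the ten points \eqref{eq:ten}. Let $A$ be the pull-back of the plane class. Let $E'$ be the exceptional divisor over the line, let $E''_1,E''_2$ be those over the points of type $6$, and let $E'''_1,\dots,E'''_8$ be those over the points of type $5$. Since $56=24+2\cdot8+8\cdot2$, the restriction of $\lambda$ is
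\[
24(A-E')+8\sum_{i=1}^2(A-E''_i)+2\sum_{i=1}^8(A-E'''_i).
\]
Each term defines the projection from the corresponding center. So each is nef, and has degree $0$ on $\Gamma$. If $\Gamma$ maps to a point of $\PP^3$, then it has negative degree on one of the exceptional divisors, which is impossible. Otherwise, its image is a line through all ten points. This is also impossible, because these points are not collinear.

All three cases contradict $\lambda\cdot\Gamma=0$, so $Z\to\Mb$ is finite. By Proposition~\ref{prop:group}, it is $G$-invariant and the induced morphism $Z/G\to\Mb$ is birational. A finite birational morphism onto a normal variety is an isomorphism.
\end{proof}

\subsection{The boundary divisors}

\begin{theorem}\label{thm:boundary}
The boundary of $\Mb$ is $(Z\setminus\bU)/G$. It is the union of the following $24$ prime divisors.
\begin{enumerate}
\item Ten toric divisors, corresponding to the rays
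\begin{gather*}
(1,0,0,0),\quad(0,0,1,0),\quad(0,0,0,1),\quad(1,1,0,0),\quad(1,0,1,0),\\
(1,0,0,1),\quad(1,1,1,0),\quad(1,1,0,1),\quad(0,0,1,1),\quad(2,0,1,1).
\end{gather*}
\item Eight exceptional divisors: one from $E_4$, three from $E_5$, two from $E_6$ and two from $E_8$.
\item The five divisors $\alpha_1=\alpha_2$, $\alpha_1=1$, $\beta=1$, $\beta=-1$ and $\gamma=1$.
\item The divisor $\alpha_1\beta\gamma=1$.
\end{enumerate}
All surfaces parametrized by the divisors in (1), (2) and (3) are non-normal. The general surface in (4) has a single singular point, of type $\frac14(1,1)$.
\end{theorem}

\begin{proof}
The complement of $\bU$ in $Z$ consists of the toric divisors, the divisors $E_k$, and the closures of the hypersurfaces \eqref{eq:interior}. By Theorem~\ref{thm:main}, we have to count their $G$-orbits.

The orbit of a ray of $\fF$ is determined by $(s,s',q,r)$, up to scaling. If $q=r=0$, then $(s,s')=(1,0)$ or $(1,1)$. If $(q,r)=(1,0)$ or $(0,1)$, then $(s,s')=(0,0)$, $(1,0)$ or $(1,1)$. If $q,r>0$, then the hyperplanes through the ray must determine the ratio $q:r$. This forces $s'=0$ and $q=r$, and then $s=0$ or $s=2q$. So there are ten orbits.

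The translation in $G$ changes the signs of $\alpha_1,\alpha_2,\gamma$ and preserves $\beta$. Therefore the special points form two orbits, distinguished by $\beta=\pm1$. The same holds for the curves of type $6$, and for the curves of type $5$ with $\beta$ constant. The curves of type $5$ with $\gamma$ constant form one orbit, and so do the two surfaces. This gives (2). The orbits of the hypersurfaces \eqref{eq:interior} are those in (3) and (4).

Next, consider a general point $z$ of a divisor in (1), (2) or (3). For the first three rays in (1), and in case (3), we have $\overline{Y}_z=Y$. Here a line degenerates into $\partial$ or two lines coincide, so the boundary has a curve with coefficient $1$. For the other seven rays, \eqref{eq:table} shows that the even function $\varphi_\nu|_P$ is not constant, so $\overline{Y}_z$ is reducible. In case (2) it is reducible by Table~\ref{tab:fibers}. Thus, over a curve through $z$, the pair $(\overline{\cX},\overline{\cB}+\overline{Y}_z)$ has a one-dimensional log canonical center. By Lemma~\ref{lem:cover}, so does $(\cS,S_0)$, where $S_0$ is the central fiber. Then $S_0$ is singular along a curve, so it is not normal. Since non-normality is a closed condition, it holds on the whole divisor.

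A point $z$ outside these $23$ divisors lies in $\bT$, and its eight lines are distinct. The cover of $\Sigma$ with the branch data of Definition~\ref{def:inoue} is then smooth, except over the points where three conics $F_1(a_j)$, $F_2(b)$, $F_3(c)$ meet. These conics are pairwise transversal and have three different inertia elements. So over such a point the cover has one singularity of type $\frac14(1,1)$, see \cite{AP12}. This cover is stable, and hence it is the surface associated to $z$. The three conics meet exactly when $(a_j,b,c)$ satisfies \eqref{eq:cubic}, that is, when $\alpha_j\beta^{\pm1}\gamma^{\pm1}=1$ for some signs. This proves the statement about (4), and shows that the surface is smooth exactly when $z\in\bU$.
\end{proof}

\begin{corollary}\label{cor:normal}
A normal stable degeneration of Inoue surfaces has at most two singular points, all of type $\frac14(1,1)$. Surfaces with one and with two such points both occur.
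\end{corollary}

\begin{proof}
By the last paragraph of the previous proof, there is one singular point for each $j\in\{1,2\}$ such that $(a_j,b,c)$ satisfies \eqref{eq:cubic}. To obtain two, take $b,c$ general and let $a_1,a_2$ be the two roots of $x^2-bcx+b^2+c^2-4$.
\end{proof}

\end{document}
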